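# Sharp signal-to-noise ratio aware minimax risk of sparse linear regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimax risk of estimating a $k$-sparse vector of bounded energy from $n$ Gaussian linear measurements. Ghosh, Guo, Weng and Maleki expanded this risk in three regimes of the signal-to-noise ratio (SNR). Their second-order bounds at moderate SNR differ by an unbounded factor, and their result at high SNR is of first order only. We close the gap at moderate SNR and show that the sharp term depends on an effective SNR, which accounts for interference among the active covariates. We then determine the second-order term at high SNR and in the range between the moderate and high regimes. Each of these contains a further phase transition. Finally, we obtain the exact leading term at every SNR whenever $k\sqrt{\log(p/k)}/n\to0$. This includes ultra-high-dimensional problems, for which only the exponential order of the risk was known.

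## 1 Introduction

### 1.1 Limitations of the existing SNR-aware analysis

We observe $n$ independent samples from the model
$$y_i=x_i^T\beta+\sigma z_i,\qquad x_i\sim\mathcal N(0,I_p/n),\quad z_i\sim\mathcal N(0,1),\tag{1}$$
with $z_i$ independent of $x_i$. In matrix form, $y=X\beta+\sigma z$. Following [4], we constrain both the sparsity and the strength of the signal:
$$\Theta(k,\tau)=\{\beta\in\mathbb R^p:\|\beta\|_0\le k,\ \|\beta\|^2\le k\tau^2\},\qquad R=\inf_{\hat\beta}\sup_{\beta\in\Theta(k,\tau)}\mathbb E_\beta\|\hat\beta-\beta\|^2.\tag{2}$$
The choice $\tau=\infty$ gives the classical sparse problem. Put
$$\epsilon=k/p,\qquad L=\log(p/k),\qquad \mu=\tau/\sigma .$$
Throughout, $n\to\infty$ and $\epsilon\to0$, and all parameters may depend on $n$. Our starting point is the following result.

**Theorem 1** (Ghosh, Guo, Weng and Maleki [4]).

1. *If $(k\log p)/n\to0$, then $R\sim k\tau^2$ when $\mu\to0$ or $1\ll\mu^2\ll L$, and $R\sim2\sigma^2kL$ when $\mu^2\gg L$.*
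2. *If $\mu\to0$ and $k/n\to0$, then $1-R/(k\tau^2)\sim\epsilon\mu^2$.*
3. *If $1\ll\mu^2\ll L$, $kL^2/n\to0$, and $(p/k)^\alpha\le n$ for some fixed $\alpha>0$, then*
$$\big(\sqrt{2/\pi}+o(1)\big)\frac{\epsilon e^{\mu^2}}{\mu}\le1-\frac R{k\tau^2}\le\frac{1+o(1)}2\,\epsilon e^{\mu^2}.$$
*The right inequality needs only $L/n\to0$ and $\mu^4/n\to0$.*

This leaves three questions open.

- The two sides of Part 3 differ by a factor of order $\mu$. Which one is right, and which estimator is optimal?
- What is the second-order term when $\mu\asymp1$, when $\mu^2\asymp L$, or when $\mu^2\gg L$?
- None of the formulas involves $n$. How does the sample size affect the risk?

### 1.2 Our approach: accounting for interference

Coefficients that cannot be recovered act as additional noise for the others. We quantify this effect in two ways.

When $\mu^2$ stays below $2L$ by a constant factor, we prove that treating the other coefficients as Gaussian noise is optimal to second order. The optimal estimator applies a scalar function to the marginal correlations. At larger SNR, a joint search over supports can do better. We analyze an $\ell_0$-penalized estimator and match its risk by a bound on the overlap between the signal and a posterior sample.

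Section 2 states the results and Section 3 discusses related work. The proofs follow the references.

### 1.3 Notations

We write $\|\cdot\|$ for the Euclidean or operator norm and $\|\cdot\|_{L^q}$ for the norm of a random variable. The $j$th column of $X$ is $X_j$, and $X_Q$ collects the columns in $Q$. The relation $a_n\sim b_n$ means $a_n/b_n\to1$, and $a_n\asymp b_n$ means that the ratio is bounded away from zero and infinity. The variable $\xi$ is standard normal, with density $\phi$ and distribution function $\Phi$, and $\chi_n^2$ is an independent chi-squared variable. Positive constants $c,C$ may change from line to line.

## 2 Sharp SNR-aware minimaxity

### 2.1 The effective SNR and the asymptotic regimes

The sample size enters through the *effective SNR* $a$ and the *load* $s$:
$$a^2=\frac{\mu^2}{1+k\mu^2/n},\qquad s=\frac{2kL}{n}.$$
We distinguish three ranges.

- **Low and moderate SNR:** $\mu^2=o(L)$. This contains Regimes I and II of [4].
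- **Intermediate SNR:** $\mu^2/L\to\gamma\in(0,2)$.
- **High SNR:** $\liminf\mu^2/L\ge2$. This contains Regime III of [4].

### 2.2 First-order asymptotic approximation

Let $\mathrm{RSS}_Q$ be the residual sum of squares from regressing $y$ on $X_Q$. Define
$$\hat Q\in\arg\min_{|Q|\le2k}\Big\{(n-2k-1)\log\mathrm{RSS}_Q+(\sqrt{2L}+1)^2|Q|\Big\},\tag{3}$$
and let $\hat\beta^P$ be the least squares estimator supported on $\hat Q$. It uses neither $\sigma$ nor $\tau$.

**Theorem 2.** *Suppose $k\sqrt L/n\to0$. For every sequence $\tau\in(0,\infty]$,*
$$R=(1+o(1))\min\Big\{k\tau^2,\ n\sigma^2\big[(p/k)^{2k/n}-1\big]\Big\}.$$
*The zero estimator attains the first term and $\hat\beta^P$ attains the second.*

The proof is in Section B.

**Remark 1.** The second term equals $n\sigma^2(e^s-1)$. It is equivalent to the familiar $2\sigma^2kL$ if and only if $s\to0$. Theorem 2 also allows $s\asymp1$ and $s\to\infty$.

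### 2.3 Second-order asymptotic approximation

Below the high-SNR range, we use estimators of the form
$$\hat\beta^\eta_j=\tau\,\eta(T_j),\qquad T_j=\sqrt n\,X_j^Ty/\|y\|,\tag{4}$$
where $\eta$ is an odd function.

#### 2.3.1 Low and moderate SNR

For $x\ge0$, let
$$\eta_1(x)=\epsilon e^{-a^2/2}\min\{\sinh(ax),\ \epsilon^{-1/3}ax\}.$$

**Theorem 3.** *Suppose $\mu^2=o(L)$, $\mu^4/n\to0$ and $\log(1+k/n)=o(L)$. Then*
$$R=k\tau^2\Big(1-(1+o(1))\,\frac kp\,\sinh\frac{\mu^2}{1+k\mu^2/n}\Big),$$
*and the supremum risk of $\hat\beta^{\eta_1}$ has the same expansion.*

The proof is in Section C.

**Remark 2.** Under the conditions of Part 3 of Theorem 1, we have $\sinh a^2\sim e^{\mu^2}/2$. Hence the minimax lower bound of [4] is sharp there. The improvement of $\hat\beta^{\eta_1}$ over the zero estimator is larger, by a factor of order $\mu$, than the one proved in [4] for the elastic net. Part 2 of Theorem 1 is also a special case.

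**Remark 3.** The conditions allow $p$ to grow arbitrarily fast, and they even allow $n\ll k$. When $\mu\to\infty$, the lower bound of [4] overstates the possible improvement by the factor $e^{\mu^2-a^2}$ or more. This factor diverges if $k\mu^4/n\to\infty$, which can happen under the standard condition $kL/n\to0$.

#### 2.3.2 Intermediate SNR

Define
$$x_0=\frac a2+\frac{\log(2/\epsilon)}a,\qquad\psi(x)=\frac1{1+e^{-a(x-x_0)}},\qquad\Gamma=\mathbb E\psi(a+\xi),$$
and let $\eta_2(x)=\psi(x)\max\{1,x/(3x_0)\}$ for $x>0$.

**Theorem 4.** *Suppose $\mu^2/L\to\gamma\in(0,2)$, $kL/n\to0$ and $L^2/n\to0$. Then*
$$R=k\tau^2\big(1-(1+o(1))\Gamma\big),$$
*and the supremum risk of $\hat\beta^{\eta_2}$ has the same expansion. Moreover,*
$$\Gamma\sim\begin{cases}\dfrac\epsilon2e^{a^2},&0<\gamma<2/3,\\[2mm]\dfrac{\pi}{\sin(\pi/\gamma-\pi/2)}\cdot\dfrac{\phi(x_0-a)}a,&2/3<\gamma<2.\end{cases}\tag{5}$$

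The proof is in Section C.

**Remark 4.** The moderate-SNR formula thus persists up to $\mu^2\approx\frac23L$. At that point the relative improvement changes from $\epsilon^{1-\gamma+o(1)}$ to $\epsilon^{(2-\gamma)^2/(8\gamma)+o(1)}$.

#### 2.3.3 High SNR

**Theorem 5.** *Suppose $kL/n\to0$ and $L^2/n\to0$, and let $\zeta=\sqrt{2(\log L)/L}$. For every sequence $\tau\in(0,\infty]$,*
$$R=\big(1+o(s+\zeta)\big)\min\Big\{k\tau^2,\ 2\sigma^2kL\Big(1+\min\Big\{s-\zeta,\ \frac s2\Big\}\Big)\Big\}.$$
*In particular, if $\liminf\mu^2/L>2$, then*
$$R=2\sigma^2kL\Big(1+\min\Big\{s-\zeta,\ \frac s2\Big\}+o(s+\zeta)\Big),$$
*and the supremum risk of $\hat\beta^P$ has the same expansion.*

The proof is in Section D.

**Remark 5.** For $s\ll\zeta$, this agrees with Johnstone's expansion for the sequence model [9]. The second-order term changes sign at $s=\zeta$ and changes form at $s=2\zeta$. The branch $s-\zeta$ corresponds to thresholding at the inflated noise variance $\sigma^2(1+s)$. The branch $s/2$ comes from expanding the formula in Theorem 2.

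## 3 Discussions

### 3.1 Related works

The SNR-aware framework was introduced for the sequence model in [7] and carried to regression in [4]. The gap in Part 3 of Theorem 1 already appears in [7], where it is closed under an additional bound on $\|\beta\|_\infty$. The functions $\eta_1$ and $\eta_2$ are modifications of the Bayes rule for a symmetric three-point prior. Their linear tails make such a bound unnecessary. The block priors we use are those of [4, 13].

For $\tau=\infty$, the leading term $2\sigma^2kL$ was obtained in probability in [13], and in expectation under $kL/n\to0$ in [6]. Verzelen [16] showed that the risk grows exponentially in $kL/n$, with unspecified constants in the exponent. Han [8] transfers higher-order risk expansions of certain posterior means to nearly orthogonal designs. For Gaussian designs, the sufficient conditions given there require $n\gg k^2$ and make the term $s$ negligible.

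The relation $n\log(1+k\mu^2/n)=2kL$ behind Theorem 2 is the capacity threshold of sparse superposition codes [10]. It is also the all-or-nothing threshold for binary signals [3, 11, 12]. Those results concern coefficients from a known finite set. In particular, the converse in [12] gives our first-order lower bound when $k\le p^{1/2-\delta}$ and $s$ is a large constant. Theorem 2 requires a finer converse at every sublinear sparsity, together with an upper bound in expectation over all real sparse vectors.

Several of our techniques are borrowed. Criteria of the type (3) are studied in [2]. The Hölder step in Lemma 2 is in the spirit of Arimoto's strong converse [1]. Replacing interference by Gaussian noise is the decoupling principle of [5], and removing one row is a device of the cavity method [14]. Lemma 7 makes decoupling precise enough to evaluate a vanishing improvement with relative error $o(1)$.

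### 3.2 Conclusion

We have found the leading term of the SNR-aware minimax risk at every SNR, and its second-order term in the low, moderate, intermediate and high ranges. Some questions remain. When $\mu^2/L\to2$, Theorem 5 does not identify $k\tau^2-R$ if this difference is smaller than the stated error. The estimators (4) are fast, but they use $k$, $\tau$ and $\sigma$. The estimator (3) requires a combinatorial search, and we do not know whether its risk can be attained in polynomial time.

# Proofs of technical results

## A Preliminaries

### A.1 Scaling and standard facts

By rescaling, we take $\sigma=1$ and $\tau=\mu$. Asymptotic inequalities are asserted for all large $n$. Let $g_v$ be the density of $\mathcal N(0,vI_n)$, and put
$$\nu=\sqrt{2L},\qquad m=\lfloor p/k\rfloor,\qquad\rho=a^2/n,\qquad v_j=1+j\mu^2/n .$$

We use three standard bounds (see [15]).

- The variable $\chi_n-\sqrt n$ has bounded sub-Gaussian norm.
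- For $x\ge1+\delta$, we have $\mathbb P(\chi_n^2>nx)\le e^{-c_\delta nx}$.
- For $d_1\ge d_2$, the singular values of a $d_1\times d_2$ standard Gaussian matrix lie within $\sqrt{d_2}+x$ of $\sqrt{d_1}$ with probability at least $1-2e^{-x^2/2}$.

Let $\mathcal H_i$ be the orthonormal Hermite polynomials, so that $\mathcal H_i'=\sqrt i\,\mathcal H_{i-1}$. For standard normals with correlation $r$, we have $\mathbb E\mathcal H_i(\xi)\mathcal H_j(\xi')=r^i\mathbf 1_{i=j}$. Mehler's formula states that the density of $\mathcal N(rt,1-r^2)$ relative to $\mathcal N(0,1)$ is
$$K_r(t,x)=\sum_{i\ge0}r^i\mathcal H_i(t)\mathcal H_i(x),\qquad\text{with}\quad K_r(t,t)=\frac{e^{rt^2/(1+r)}}{\sqrt{1-r^2}}.\tag{6}$$

**Lemma 1.** *Let $(Y'_i,Y_i)$, $i\le n$, be independent standard bivariate normal pairs with squared correlation $r<1$. Let $\ell$ be their joint density divided by the product of the marginals, evaluated at the sample. Put $h=-n\log(1-r)$. Then*
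$$\log\ell\overset d=h/2+\sqrt r\,\chi_n\xi,\qquad\mathbb E\ell^\theta=e^{\theta h/2}(1-\theta^2r)^{-n/2}\quad\text{if }\theta^2r<1.$$
*For $0\le\theta\le1$,*
$$\mathbb E\ell^\theta\le e^{\theta(1+\theta)h/2},\qquad\mathbb E[\ell^\theta\mid Y]\le\exp\Big\{\frac{\theta(1+\theta)h}2\max\Big(1,\frac{\|Y\|^2}n\Big)\Big\}.$$

*Proof.* Let $Y''$ be the standardized population residual of $Y$ on $Y'$. Then $2\log\ell=h+\langle Y-Y'',Y+Y''\rangle$. The two vectors in the inner product are independent, and the product of their coordinate variances is $4r$. This gives the identities. The first inequality follows from $-\log(1-\theta^2r)\le-\theta^2\log(1-r)$.

Given $Y$, the vector $Y''$ is $\mathcal N(\sqrt{1-r}\,Y,rI_n)$. Hence $\log\mathbb E[\ell^\theta\mid Y]$ is affine in $\|Y\|^2$, with slope
$$\frac{\theta(1+\theta)r}{2(1+\theta r)}\le\frac{\theta(1+\theta)h}{2n}.$$
By Jensen's inequality, its value at $\|Y\|^2=n$ is at most $\log\mathbb E\ell^\theta$. ∎

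### A.2 Posterior overlap under the block prior

The *block prior* takes $k$ disjoint blocks of $m$ coordinates. Independently in each block, it sets one uniformly chosen coordinate to $\mu$. All other coordinates are zero. Let $J$ be the number of blocks in which $\beta$ agrees with a sample from the posterior. The Bayes risk is $\mu^2(k-\mathbb EJ)$, so
$$R\ge\mu^2(k-\mathbb EJ).\tag{7}$$
Put $h_j=-(n/j)\log(1-j\rho)$. This increases in both $j$ and $\mu$, and $h_k=(n/k)\log v_k\le\mu^2$.

**Lemma 2.** *Let $\bar\nu=\sqrt{2\log m}$ and $d_j=\min\{(\bar\nu-\sqrt{h_j})_+,\bar\nu/2\}$. For $1\le j\le k$,*
$$\mathbb P(J=j)\le\binom kje^{-jd_j^2/2},\qquad\mathbb E[J\mathbf 1_{J\le j}]\le8ke^{-d_j^2/2}.$$
*Both bounds hold conditionally on $y$ if $h_j$ is multiplied by $\max\{1,\|y\|^2/(nv_k)\}$.*

*Proof.* Let $Z=m^{-k}\sum_{\beta'}g_1(y-X\beta')/g_{v_k}(y)$, where the sum runs over the support of the prior. This is the density of $(X,y)$ relative to the product of its marginals. Therefore $\mathbb E[Z^{-1}\mid y]=1$.

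Fix a set $A$ of $j$ blocks. Let $Z_A$ be the part of $Z$ from vectors that agree with $\beta$ exactly on the blocks in $A$, and let $\beta_A$ be the restriction of $\beta$ to these blocks. Integrating over the inactive columns gives
$$\mathbb E[Z_A\mid\beta,X_{\operatorname{supp}\beta},z]\le m^{-j}\ell_A,\qquad\ell_A=\frac{g_{v_{k-j}}(y-X\beta_A)}{g_{v_k}(y)}.$$
Lemma 1 applies to $\ell_A$ with $r=j\rho$. Since $Z_A\le Z$, the inequalities of Hölder and Jensen give, for $\theta\in[0,1]$,
$$\mathbb E\frac{Z_A}Z\le\mathbb E\Big(\frac{Z_A}Z\Big)^{\frac\theta{1+\theta}}\le(\mathbb EZ_A^\theta)^{\frac1{1+\theta}}\le\exp\Big\{-\frac j2\Big(\frac{\theta\bar\nu^2}{1+\theta}-\theta h_j\Big)\Big\}.$$
Take $\theta=d_j/(\bar\nu-d_j)$ and sum over $A$. This proves the first bound. The conditional argument is identical.

For the second bound, put $q=e^{-d_j^2/2}$. Then $\mathbb P(J=i)\le(kq)^i/i!$ for $1\le i\le j$. If $kq\le1$, the expectation is at most $kqe^{kq}\le ekq$. Otherwise, splitting at $i=2ekq$ bounds it by $2ekq+\sum_ii2^{-i}\le8kq$. ∎

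## B Proof of Theorem 2

### B.1 Upper bound

The zero estimator has risk at most $k\mu^2$, so we consider $\hat\beta^P$. Put $N=n-2k-1$ and $\lambda=\nu+1$. Fix a $k$-sparse $\beta$ and a set $S\supseteq\operatorname{supp}\beta$ of size $k$. For $|Q|\le2k$, write
$$Q_0=Q\cap S,\qquad f=|Q\setminus S|,\qquad v(Q)=1+\|\beta_{Q^c}\|^2/n,$$
and let $\hat\beta(Q)$ be the least squares coefficients on $Q$.

**Lemma 3.** *Let $\Xi$ be the smallest number $x\ge k$ such that, for all $|Q|\le2k$,*

(a) $N\log(\mathrm{RSS}_{Q_0}/\mathrm{RSS}_Q)\le(\nu^2+\nu)f+x$,

(b) $N\log\big(1+\|\hat\beta(Q)-\beta_Q\|^2/(nv(Q))\big)\le2\nu^2f+x$,

(c) $(1-1/\nu)N\log v(Q)\le N\log(\mathrm{RSS}_{Q_0}/\mathrm{RSS}_S)+\nu x$.

*Then $\mathbb P(\Xi>x)\le3e^{3k-x/4}$, uniformly in $\beta$.*

*Proof.* Suppose $B\sim\mathrm{Beta}(d/2,l/2)$ with $d\ge N+1$ and $l\ge1$. The density of $-\log B$ divided by that of $\chi_l^2/N$ is proportional to
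$$e^{-(d-N-1)t/2}\Big(\frac t{e^t-1}\Big)^{1/2}\Big(\frac{1-e^{-t}}t\Big)^{(l-1)/2},$$
which decreases in $t$. Hence $-N\log B$ is stochastically smaller than $\chi_l^2$.

(a) For $f\ge1$, the ratio $\mathrm{RSS}_Q/\mathrm{RSS}_{Q_0}$ is $\mathrm{Beta}((n-|Q|)/2,f/2)$. With $\theta=1-\nu^{-2}$, we have $\mathbb Ee^{\theta\chi_f^2/2}=\nu^f$. The probability that (a) fails for some $Q$ is therefore at most
$$e^{-\theta x/2}\,2^k\big(1+\nu e^{-\theta(\nu^2+\nu)/2}\big)^p\le e^{-\theta x/2}\,2^k\exp(k\nu e^{1-\nu/2})\le e^{k-x/4}.$$

(b) The vector $y-X_Q\beta_Q$ is $\mathcal N(0,v(Q)I_n)$ and independent of $X_Q$. By Hotelling's identity, $\|\hat\beta(Q)-\beta_Q\|^2/(nv(Q))$ is distributed as a ratio $\chi^2_{|Q|}/\chi^2_{n-|Q|+1}$ of independent variables. So the left side of (b) is stochastically smaller than $\chi^2_{|Q|}$. Using $\mathbb Ee^{\chi_l^2/4}=2^{l/2}$, the failure probability is at most
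$$e^{-x/4}(1+\sqrt2)^k(1+\sqrt2\epsilon)^p\le e^{3k-x/4}.$$

(c) This inequality depends only on $Q_0$, and it is trivial if $v=v(Q)$ equals $1$. Let $y',z'$ be the projections of $y,z$ onto the orthogonal complement of the columns of $X_{Q_0}$. In an orthonormal basis they form $d\ge N$ independent Gaussian pairs, with variances $v$ and $1$ and covariance $1$. Also $\mathrm{RSS}_{Q_0}=\|y'\|^2$ and $\mathrm{RSS}_S\le\|z'\|^2$.

Put $\tilde v=v-(v-1)/\nu\ge v^{1-1/\nu}$ and $q=\tilde ve^{-\nu x/N}$. Failure of (c) implies $\|y'\|^2\le q\|z'\|^2$. For $t=(v-q)/(2q(v-1))$, this event has probability at most
$$\mathbb Ee^{t(q\|z'\|^2-\|y'\|^2)/2}=\big(1+t(v-q)-t^2q(v-1)\big)^{-d/2}=\Big(1+\frac{(v-q)^2}{4q(v-1)}\Big)^{-d/2}.$$
Since $(v-q)^2\ge4(v-\tilde v)(\tilde v-q)$, the last fraction is at least $(e^{\nu x/N}-1)/\nu\ge e^{x/N}-1$. Summing over $Q_0$ bounds the failure probability by $2^ke^{-x/2}$. ∎

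Now take $Q=\hat Q$ and let $\Delta=\beta-\hat\beta^P$. Comparing the criterion (3) at $Q$ and $Q_0$, and using (a), gives $f\le\Xi/\nu$. Comparing it at $Q$ and $S$, and using (a) again, gives
$$N\log(\mathrm{RSS}_{Q_0}/\mathrm{RSS}_S)\le\lambda^2f+\Xi+\lambda^2(k-|Q|)\le\lambda^2k+\Xi.$$
By (c), $N\log v(Q)\le k\nu^2+C\nu\Xi$. Moreover, $k\nu^2/N=s+O((k\nu/n)^2)$. Together with (b), this yields
$$|\hat Q\setminus S|\le\frac\Xi\nu,\qquad\log v(\hat Q)\le s+\frac{C\nu\Xi}n,\qquad\log\Big(1+\frac{\|\Delta_{\hat Q}\|^2}{nv(\hat Q)}\Big)\le\frac{C\nu\Xi}n.\tag{8}$$
Since $n+\|\Delta\|^2=nv(\hat Q)+\|\Delta_{\hat Q}\|^2$, we get $\|\Delta\|^2\le n(e^{s+C\nu\Xi/n}-1)$. Lemma 3 and $k\nu/n\to0$ imply $\|e^{C\nu\Xi/n}-1\|_{L^2}=O(k\nu/n)$. Hence
$$\big(\mathbb E\|\Delta\|^4\big)^{1/2}\le n(e^s-1)+Ck\nu e^s.\tag{9}$$
The last term is of smaller order, because
$$\frac{k\nu e^s}{n(e^s-1)}\le\frac{k\nu}n\Big(1+\frac1s\Big)=\frac{k\nu}n+\frac1\nu\to0.\tag{10}$$

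### B.2 Lower bound

Choose $d\to\infty$ so slowly that $d(k\nu/n+1/\nu)\to0$. Define $\mu_0$ by $(n/k)\log(1+k\mu_0^2/n)=(\nu-d)^2$, and use the block prior with amplitude $\min(\mu,\mu_0)$. Since $\bar\nu=\nu-o(1)$, Lemma 2 gives $\mathbb EJ=o(k)$. By (10),
$$k\mu_0^2\ge n(e^s-1)-2dk\nu e^s=(1-o(1))\,n(e^s-1).$$
Now (7) completes the proof. ∎

## C Proofs of Theorems 3 and 4

### C.1 Reduction of the upper bounds to a scalar inequality

For $|u|\le\sqrt k$, put $r=au/\sqrt n$, so that $r^2\le k\rho<1$. Define
$$T(u)=r\chi_n+\sqrt{1-r^2}\,\xi,\qquad H(u)=\mathbb E\big[2u\,\eta(T(u))-\eta(T(u))^2\big].$$
The variable $T(u)-au$ has bounded sub-Gaussian norm, and $\mathbb ET(u)^2\le1+a^2u^2$.

**Lemma 4.** *Suppose $H(u)\ge A_0+A_1(u^2-1)$ on $[0,\sqrt k]$, where $A_1\le1$. Suppose also that $\eta(x)^2\le B_0+B_1x^2$ for all $x$. Then*
$$\sup_{\beta\in\Theta(k,\mu)}\frac{\mathbb E\|\hat\beta^\eta-\beta\|^2}{k\mu^2}\le\frac{\mathbb E\eta(\xi)^2}\epsilon+\max\{1-A_0,\ B_0+B_1(1+a^2)\}.$$

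*Proof.* The correlation between the response and covariate $j$ is $r_j=\beta_j/\sqrt{n+\|\beta\|^2}$. Conditioning on $y$ shows that $T_j\overset d=T(u_j)$, where $u_j=\sqrt n\,r_j/a$. We have $\sum_ju_j^2\le k$ and $\beta_j=\mu tu_j$, where $t^2=(n+\|\beta\|^2)/(n+k\mu^2)\le1$.

Take $S\supseteq\operatorname{supp}\beta$ of size $k$. The coordinates outside $S$ contribute at most $p\mu^2\mathbb E\eta(\xi)^2$ to the risk. Those in $S$ contribute $\mu^2\sum_{j\in S}\mathbb E(\eta(T(u_j))-tu_j)^2$. For fixed $(u_j)$, this sum is convex in $t\in[0,1]$, so it suffices to check the endpoints. At $t=0$ it is at most $kB_0+kB_1(1+a^2)$. At $t=1$, since $H$ is even, it equals
$$\sum_{j\in S}\big(u_j^2-H(u_j)\big)\le k(1-A_0)+(1-A_1)\Big(\sum_ju_j^2-k\Big)\le k(1-A_0).\qquad∎$$

**Lemma 5.** *Suppose $a^4/n\to0$, $g>0$, and $\log g$ is $Ca$-Lipschitz. Then $\mathbb Eg(T(u))\sim\mathbb Eg(au+\xi)$, uniformly over bounded $u$.*

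*Proof.* Both arguments of $g$ can be written as $Y+rY'$, where $Y=au+\sqrt{1-r^2}\,\xi$. The independent variable $Y'$ is either $\chi_n-\sqrt n$ or a standard normal. In both cases, $\mathbb Eg(Y+rY')/\mathbb Eg(Y)$ lies between $\mathbb Ee^{-Ca|rY'|}$ and $\mathbb Ee^{Ca|rY'|}$. These tend to one because $ar\to0$. ∎

### C.2 Upper bound in Theorem 3

Write $\eta_1=\epsilon f$ and $F(u)=\mathbb Ef(T(u))$. We claim that, for some $0\le A\le\epsilon^{-o(1)}$,
$$uF(u)\ge(1-o(1))\sinh a^2+A(u^2-1)\quad\text{uniformly on }[0,\sqrt k].\tag{11}$$
For $u,x\ge0$, the density of $T(u)$ at $x$ is at least its density at $-x$. Hence an inequality between odd functions on $[0,\infty)$ passes to their expectations. By taking subsequences, we need only consider two cases.

*Case $a\to0$.* Since $f(x)\ge e^{-a^2/2}ax$ for $x\ge0$, we have $uF(u)\ge Au^2$ with $A=e^{-a^2/2}a^2\,\mathbb E\chi_n/\sqrt n\sim\sinh a^2$.

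*Case $a\ge c>0$.* The function $u\sinh(a^2u)$ is convex in $u^2$. It therefore lies above its tangent
$$\mathcal L(u)=\sinh a^2+\tfrac12(\sinh a^2+a^2\cosh a^2)(u^2-1),$$
and $\mathcal L(u)\le e^{2a^2}u^2$. Let $u_0$ be a large constant. For $u\ge u_0$, we have $\mathbb P(T(u)\ge au/2)\ge3/4$. Since $f$ is increasing and $a^2=o(L)$,
$$uF(u)\ge\tfrac u2f(au/2)\ge e^{2a^2}u^2\ge\mathcal L(u)\ge0.$$
For $u\le u_0$, we use $|f(x)-e^{-a^2/2}\sinh(ax)|\le\epsilon^{1/3}e^{2a|x|}$. At $x=T(u)$, the right side has expectation $o(1)$. Lemma 5 with $g(x)=e^{\pm ax}$ then gives $F(u)=(1+o(1))\sinh(a^2u)+o(1)$.

Thus $uF(u)\ge(1-\delta_n)\mathcal L(u)-\delta_n$ for all $u$, with some $\delta_n\to0$. Since $\sinh a^2\ge c^2$, this proves (11).

Next, $\eta_1(x)^2\le\epsilon^{4/3}a^2e^{-a^2}x^2$, so $\mathbb E\eta_1(T(u))^2\le\epsilon^{4/3}a^2(1+u^2)$. Lemma 4 therefore applies with
$$A_0=(2-o(1))\,\epsilon\sinh a^2,\qquad A_1=o(1),\qquad B_0+B_1(1+a^2)=o(1).$$
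Finally, $\mathbb E\eta_1(\xi)^2\le\epsilon^2e^{-a^2}\mathbb E\sinh^2(a\xi)=\epsilon^2\sinh a^2$. This gives the upper bound. ∎

### C.3 Upper bound in Theorem 4 and evaluation of $\Gamma$

Here $a^2\sim\gamma L$, $x_0/a\to1/2+1/\gamma>1$ and $x_0\ge\nu$. We repeatedly use the identity
$$\frac{\psi(x)}{1-\psi(x)}=\frac\epsilon2e^{ax-a^2/2}=\frac\epsilon2\,\frac{\phi(x-a)}{\phi(x)}.\tag{12}$$
It gives $\Gamma\ge\psi(a)/2\ge\epsilon e^{a^2/2}/8$. It also gives $\Gamma\le\mathbb E\psi(a+\xi)^\theta\le\epsilon^\theta e^{\theta(1+\theta)a^2/2}$ for $\theta\in(0,1)$. Taking $\theta$ small, we obtain $\epsilon\ll\Gamma\le\epsilon^c$.

Let $g=2\psi-\psi^2$. This function is increasing, and $\log g$ is $a$-Lipschitz. Put
$$M(x)=\mathbb Eg(a+x+\xi),\qquad M_0=M(0)\in[\Gamma,2\Gamma],\qquad A=\mathbb Eg'(a+\xi)/M_0\le a.$$
Jensen's inequality and Gaussian integration by parts give
$$M(x)=\mathbb E\big[g(a+\xi)e^{x\xi-x^2/2}\big]\ge M_0e^{Ax-x^2/2}.\tag{13}$$

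We also have $A\ge ca$. Indeed, the event $\{a+\xi>x_0\}$ contributes at most $C\phi(x_0-a)/a$ to $\Gamma$, while the event $\{x_0-1/a\le a+\xi\le x_0\}$ contributes at least $c\phi(x_0-a)/a$. So a fixed fraction of $\Gamma$ comes from $\{a+\xi\le x_0\}$. On that event, $g'=2a\psi(1-\psi)^2\ge a\psi/2$.

Write $x=a(u-1)$ and
$$\mathcal L(u)=1+\tfrac12Aa(u^2-1)=1+Ax+Ax^2/(2a).$$
We claim that, for some $\delta_n\to0$ and all $u\in[0,\sqrt k]$,
$$H(u)\ge M_0\big((1-\delta_n)\mathcal L(u)-\delta_n\big).\tag{14}$$

First suppose $au\le3x_0/2$, and write $T=T(u)$. Lemma 5 applied to exponential functions gives $\mathbb P(|T|>3x_0)\le3\epsilon^{9/4}$ and, by (12), $\mathbb E\psi(-T)\le\epsilon$. With the Cauchy–Schwarz inequality, these imply
$$H(u)=\mathbb E[2u\psi(T)-\psi(T)^2]+O(\epsilon).$$
Note that $2u\psi-\psi^2\ge\min(1,2u-1)\,g$. By Lemma 5, $H(u)\ge(1-o(1))M(x)-O(\epsilon)$ whenever $x\ge-A^{-1/2}$. We check (14) in three ranges.

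- If $x<-A^{-1/2}$, then $\mathcal L(u)\le1-\sqrt A/2\to-\infty$, whereas $H(u)\ge-\mathbb E\psi(T)-O(\epsilon)\ge-2M_0$.
- If $|x|\le A^{-1/2}$, then (13) gives $M(x)\ge M_0(1+Ax-x^2/2)\ge M_0(\mathcal L(u)-1/A)$.
- If $x>A^{-1/2}$, then monotonicity and (13) give $M(x)\ge M_0e^{\sqrt A-1}$, whereas $\mathcal L(u)=O(a^2)$.

Now suppose $au>3x_0/2$. With probability $1-o(1)$ we have $|T-au|\le au/3$. On this event $T\ge x_0$, and so $cu\le\eta_2(T)\le u$. Also $\|\eta_2(T)\|_{L^4}\le Cu$. Hence $H(u)\ge cu^2$, whereas $M_0\mathcal L(u)\le Ca^2\Gamma u^2=o(u^2)$. This proves (14).

By (12),
$$\epsilon^{-1}\mathbb E\eta_2(\xi)^2\le\frac2\epsilon\mathbb E\psi(\xi)^2+O(\epsilon)=\mathbb E[\psi(1-\psi)](a+\xi)+O(\epsilon)=M_0-\Gamma+O(\epsilon).$$
Moreover, $\eta_2(x)^2\le e^{-2a}+x^2/(x_0-1)^2$, and $(1+a^2)/(x_0-1)^2$ has a limit below one. Lemma 4 with $A_0=(1-o(1))M_0$ and $A_1=o(1)$ now bounds the risk by $k\mu^2(1-(1-o(1))\Gamma)$.

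It remains to prove (5). By (12), $\Gamma=\frac\epsilon2e^{a^2}\mathbb E[1-\psi(2a+\xi)]$. For $\gamma<2/3$, we have $x_0-2a\to\infty$, so the expectation tends to one. For $\gamma>2/3$, put $\vartheta=(x_0-a)/a\to1/\gamma-1/2\in(0,1)$. A change of variables gives
$$\Gamma=\frac{\phi(x_0-a)}a\int_{\mathbb R}\frac{e^{-\vartheta t-t^2/(2a^2)}}{1+e^{-t}}\,dt.$$
By dominated convergence and Euler's reflection formula, the integral tends to $\pi/\sin(\pi/\gamma-\pi/2)$. ∎

### C.4 Reduction of the lower bounds to one block

Put $v=v_{k-1}$ and $\kappa^2=1-1/v$. Under the hypotheses of either theorem, there is a fixed $\delta\in(0,1)$ such that
$$\mu^2\le(2-2\delta)L,\qquad\mu^4/n\to0,\qquad\log v_k=o(L),\qquad\kappa^2\mu^2=o(L).$$
Call an event *negligible* if its probability is $O(\epsilon^K)$ for every fixed $K$. Since $n/\mu^2\to\infty$, for each fixed $c>0$ the events
$$\{\mu^2\chi_n^2/n>(2-\delta)L\}\quad\text{and}\quad\{\kappa^2\mu^2\chi_n^2/n>cL\}\quad\text{are negligible.}\tag{15}$$

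Use the block prior with an independent uniform sign on each nonzero coefficient. Let $V$ hold the columns of the first block and $W$ those of the other blocks. Then
$$y=\mu VU+w,\qquad w=W\beta^-+z,$$
where $U$ is uniform on the signed basis vectors $\{\pm e_1,\dots,\pm e_m\}$. The pair $(W,w)$ is independent of $(V,U)$. The vector $w$ is $\mathcal N(0,vI_n)$ and independent of $\beta^-$.

Let $\pi_u=\mathbb P(U=u\mid V,W,y)$ and $q_u=\mathbb P(U=u\mid V,y)$, and define
$$G=\mathbb E\Big\|\sum_u\pi_uu\Big\|^2,\qquad G_0=\mathbb E\Big\|\sum_uq_uu\Big\|^2.$$
By symmetry among the blocks, the Bayes risk gives
$$R\ge k\mu^2(1-G).\tag{16}$$
The weights $q_u$ are proportional to $\ell_u=g_v(y-\mu Vu)/g_{v_k}(y)$. Lemma 1 applies to $\ell_U$ with $r=\rho$.

**Lemma 6.** *For each fixed $\alpha\in(0,1)$, the event $\{\sum_{u\ne\pm U}\ell_u<2m(1-\alpha)\}$ is negligible.*

*Proof.* Condition on $(y,U)$. For either sign, the $m-1$ terms with that sign are i.i.d. with mean one. Their moment of order $1+\theta$ equals $\mathbb E[\ell_U^\theta\mid y]$. Take $\theta=\delta/2$. By Lemma 1 and (15), this moment is at most $e^{\theta(1-\theta^2)L}$ outside a negligible set of $y$.

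Apply $e^{-x}\le1-x+x^{1+\theta}$ with $x=t\ell_u$ and $t=\epsilon L^2$. This gives $\mathbb E[e^{-t\ell_u}\mid y,U]\le e^{-(1-o(1))t}$. By Chernoff's bound, each of the two sums is below $m(1-\alpha)$ with conditional probability at most $e^{-(\alpha-o(1))L^2}$. ∎

If $k=1$, then $G=G_0$. For $k\ge2$, we must show that $W$ adds little information about $U$. Let $P_w$ be the conditional law of $W$ given $w$, and let $\mathcal D(w,w')=\int(dP_w/dP_{w'}-1)^2\,dP_{w'}$.

**Lemma 7.** *For all $w,w'$, we have $\mathcal D(w,w')\le e^{\kappa^2\|w-w'\|^2}-1$. Moreover, there is $c_0=c_0(\delta)>0$ with the following property. Let $w\ne w'$ and $t=\langle w,w-w'\rangle/(\sqrt v\,\|w-w'\|)$. If*
$$\mu^2\|w\|^2\le(2-\delta)Lnv,\qquad\kappa^2\|w-w'\|^2\le c_0L,\qquad\kappa^2t^2\le c_0L,\tag{17}$$
*then $\mathcal D(w,w')\le\epsilon^{c_0}\|w-w'\|^2$.*

*Proof.* Let $\omega=\beta^-/\|\beta^-\|$. Given $(w,\omega)$, the rows of $\sqrt n\,W$ are independent. Row $i$ has density $x\mapsto K_\kappa(w_i/\sqrt v,x^T\omega)$ relative to the standard Gaussian law.

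*Step 1: moments.* Put $D=\kappa\|w-w'\|$. The likelihood ratio between the laws of $(\omega,W)$ given $w$ and given $w'$ is distributed, under the latter, as $e^{D\xi-D^2/2}$. The ratio $\Lambda=dP_w/dP_{w'}$ is its conditional expectation given $W$. Jensen's inequality gives the first claim, and also
$$\int(\Lambda-1)^4dP_{w'}\le e^{6D^2}-4e^{3D^2}+6e^{D^2}-3\le CD^4e^{6D^2}.\tag{18}$$

*Step 2: removing one row.* By rotation invariance, we may assume that $w$ and $w'$ share their first $n-1$ coordinates, denoted $w^\circ$. Their last coordinates are $t\sqrt v$ and $t'\sqrt v$, where $|t-t'|\le\|w-w'\|$.

Let $P^\circ$ be the law of $W$ given $w^\circ$ only. Under $P^\circ$, the last row $x$ of $\sqrt n\,W$ is standard Gaussian and independent of the other rows. Let $\mathbb E^\circ$ denote the posterior average over $\omega$ given $w^\circ$ and these other rows. By Bayes' formula,
$$\frac{dP_w}{dP^\circ}=\Psi_t,\qquad\frac{dP_{w'}}{dP^\circ}=\Psi_{t'},\qquad\text{where }\Psi_\theta=\mathbb E^\circ K_\kappa(\theta,x^T\omega).$$

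Let $\omega,\omega'$ be two independent samples from this posterior. Then $|\langle\omega,\omega'\rangle|\le J/(k-1)$, where $J$ counts the blocks in which they select the same coordinate. The posterior mean of $J$ is the sum of the squared posterior inclusion probabilities. By Jensen's inequality, $\mathbb E[J\mid w^\circ]$ can only increase if the signs are revealed.

Once the signs are revealed, the conditional form of Lemma 2 applies, with $n-1$ samples, $k-1$ blocks and amplitude $\mu\sqrt{(n-1)/n}$. By (17), the modified $h_j$ are at most $\mu^2\max\{1,\|w\|^2/(nv)\}\le(2-\delta)L$. Hence, for some $c_1=c_1(\delta)>0$,
$$\mathbb E\big[|\langle\omega,\omega'\rangle|\bigm|w^\circ\big]\le\epsilon^{c_1}.$$

*Step 3: an $L^1$ bound.* By (6),
$$\int(\partial_\theta\Psi_\theta)^2dP^\circ=\sum_{i\ge1}i\kappa^{2i}\mathcal H_{i-1}(\theta)^2\,\mathbb E\big[\langle\omega,\omega'\rangle^i\bigm|w^\circ\big]\le\epsilon^{c_1}\Big[r\,\partial_r\big(rK_r(\theta,\theta)\big)\Big]_{r=\kappa^2}.$$
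Since $1-\kappa^2=1/v$, the bracket is at most $\sqrt v\,(1+v+\kappa^2\theta^2)e^{\kappa^2\theta^2}$. For $\theta$ between $t$ and $t'$, we have $\kappa^2\theta^2\le4c_0L$. Also $v=\epsilon^{-o(1)}$. Integrating over $\theta$ gives
$$\int|\Lambda-1|\,dP_{w'}=\int|\Psi_t-\Psi_{t'}|\,dP^\circ\le\|w-w'\|\,\epsilon^{c_1/2-2c_0-o(1)}.$$

*Step 4: interpolation.* By Hölder's inequality and (18),
$$\mathcal D(w,w')\le\Big(\int|\Lambda-1|\,dP_{w'}\Big)^{2/3}\Big(\int(\Lambda-1)^4dP_{w'}\Big)^{1/3}\le\|w-w'\|^2\epsilon^{(c_1-10c_0)/3-o(1)}.$$
Take $c_0=c_1/20$. ∎

To apply the lemma, put $w_u=y-\mu Vu$, so that $w_U=w$. Given $(V,y)$ and $U=u$, the matrix $W$ has law $P_{w_u}$. Thus $\pi_u=q_u\,dP_{w_u}/d\bar P$, where $\bar P=\sum_{u'}q_{u'}P_{w_{u'}}$. The chi-squared divergence is convex in its second argument, and $\pi_u\in[0,1]$ has conditional mean $q_u$. Therefore
$$\operatorname{Var}(\pi_u\mid V,y)\le q_u\min\Big\{1,\ q_u\sum_{u'}q_{u'}\mathcal D(w_u,w_{u'})\Big\}.$$
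Since $G-G_0=\mathbb E\|\sum_u(\pi_u-q_u)u\|^2\le2\sum_u\mathbb E(\pi_u-q_u)^2$, we conclude that
$$G-G_0\le2\,\mathbb E\min\Big\{1,\ q_U\sum_uq_u\mathcal D(w,w_u)\Big\}.\tag{19}$$

By symmetry, we may fix $U=e_1$ in (19). For $u\ne U$, the vector $w-w_u=\mu V(u-U)$ is independent of $w$. Its squared norm is stochastically smaller than $4\mu^2\chi_n^2/n$, and the corresponding $t$ is standard normal. By (15), the first two conditions in (17) fail only on a negligible event.

### C.5 Lower bound in Theorem 3

Note that $\mu^2=a^2v_k=a^2\epsilon^{-o(1)}$. Let $\mathbb E_0$ denote expectation when $V$ and $y$ are independent with their true marginals. The true law of $(V,y)$ has density $\bar\ell=(2m)^{-1}\sum_u\ell_u$ relative to this one. By (6),
$$\mathbb E_0\ell_u^2=(1-\rho)^{-n},\qquad\mathbb E_0\ell_u\ell_{-u}=(1+\rho)^{-n}.$$
Fix $\alpha\in(0,1)$. The event $\{\bar\ell\ge1-\alpha\}$ contributes to $G_0$ at most
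$$\frac{\mathbb E_0(\ell_{e_1}-\ell_{-e_1})^2}{4m(1-\alpha)}=\frac{(1-\rho^2)^{-n/2}\sinh(n\operatorname{artanh}\rho)}{m(1-\alpha)}\sim\frac{\epsilon\sinh a^2}{1-\alpha},$$
where we used $n\rho^2\to0$.

The complementary event is negligible by Lemma 6. Also $|q_{e_i}-q_{-e_i}|\le|\tanh(\mu V_i^Ty/v)|$, so $\|\sum_uq_uu\|^2$ has $L^2$ norm at most $Cm\mu^2(1+\mu^2)$. By the Cauchy–Schwarz inequality, this event contributes $o(\epsilon a^2)$. Since $\alpha$ is arbitrary,
$$G_0\le(1+o(1))\,\epsilon\sinh a^2.$$

It remains to bound (19). By Hölder's inequality and Lemma 1, $\mathbb E\ell_u^4\le\mathbb E_0\ell_u^5\le e^{C\mu^2}=\epsilon^{-o(1)}$. Lemma 6 with $\alpha=1/2$ then gives $\|q_u\|_{L^4}\le\epsilon^{1-o(1)}$ for every $u$.

The first part of Lemma 7 gives $\|\mathcal D(w,w_u)\|_{L^4}\le C\mu^2e^{C\mu^2}$. For each $u\ne U$, condition (17) fails with probability at most $3\epsilon^{c_0/2}$. Therefore
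$$\|\mathcal D(w,w_u)\|_{L^2}\le C\mu^2\epsilon^{c_0}+C\mu^2e^{C\mu^2}\epsilon^{c_0/8}\le\mu^2\epsilon^{c_0/9}.$$
Applying Hölder's inequality to each of the $2m$ terms in (19), we get
$$G-G_0\le\mu^2\epsilon^{1+c_0/9-o(1)}=o(\epsilon a^2).$$
Together with (16), this proves Theorem 3. ∎

### C.6 Lower bound in Theorem 4

Now $\kappa\to0$, so the third condition in (17) also fails only on a negligible event. By a union bound, (15) and Lemma 7, we have $\max_u\mathcal D(w,w_u)\le8L\epsilon^{c_0}$ outside a negligible event. Since $G_0\le\mathbb E\sum_uq_u^2=\mathbb Eq_U$, inequality (19) gives
$$G\le(1+o(1))\,\mathbb Eq_U+O(\epsilon^2).$$
By Lemma 6 with arbitrarily small $\alpha$,
$$\mathbb Eq_U\le(1+o(1))\,\mathbb E\frac{\ell_U}{\ell_U+2/\epsilon}+O(\epsilon^2).$$

By Lemma 1, $\log\ell_U$ is distributed as
$$a^2/2+a\xi+\sqrt\rho\,(\chi_n-\sqrt n)\xi+O(a^4/n).$$
The function $t\mapsto e^t/(e^t+2/\epsilon)$ has a $1$-Lipschitz logarithm, and it equals $\psi(a+\xi)$ at $t=a^2/2+a\xi$. Restricting to $|\xi|\le2\sqrt L$ costs $O(\epsilon^2)$. Hence
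$$\mathbb E\frac{\ell_U}{\ell_U+2/\epsilon}\le(1+o(1))\,\Gamma\;\mathbb Ee^{2\sqrt{L\rho}\,|\chi_n-\sqrt n|}+O(\epsilon^2)=(1+o(1))\Gamma,$$
because $L\rho\to0$ and $\Gamma\gg\epsilon$. Together with (16), this proves Theorem 4. ∎

## D Proof of Theorem 5

Put $b=\sqrt{2\log\nu}$, so that $\zeta\sim2b/\nu$. The hypotheses say that $s\to0$ and $\nu^4/n\to0$.

### D.1 Upper bound

We keep the notation of Section B.1. By (9),
$$\mathbb E\|\Delta\|^2\le k\nu^2\big(1+s/2+O(s^2+1/\nu)\big).$$
This suffices when $s>4b/\nu$. We now assume $s\le4b/\nu$ and prove
$$\mathbb E\|\Delta\|^2\le k\nu^2(1+s)-(2-o(1))k\nu b.\tag{20}$$

Let $\bar k=k+\log\nu$. Put $\boldsymbol\xi=\sqrt n\,X_S^Tz/\|z\|$, which is $\mathcal N(0,I_k)$. For $C$ large, the following all hold with probability $1-O(\nu^{-2})$:
$$\Xi+\|\boldsymbol\xi\|^2\le C\bar k,\qquad\|X_S^TX_S-I\|+\big|\|z\|/\sqrt n-1\big|\le C\sqrt{\bar k/n},$$
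$$\|X_S^TX_F\|^2\le C(\bar k+\nu^2|F|)/n\quad\text{for all }F\subseteq S^c.$$
The first line follows from Lemma 3 and Section A.1. For the second, condition on $X_S$ and apply the singular value bound with $x^2=\nu^2|F|+4\bar k$. Then use $\sum_Fe^{-\nu^2|F|/2}\le e^k$.

By (9) and the Cauchy–Schwarz inequality, the complementary event contributes $O(k\nu)$ to the risk. We work on the good event from now on. With $F=\hat Q\setminus S$, inequality (8) gives
$$|F|\le C\bar k/\nu<k,\qquad\|\Delta\|^2\le Ck\nu^2,\qquad\|\Delta_{\hat Q}\|^2\le C\nu\Xi.$$
Since $\mathbb E\Xi=O(k)$, the selected coordinates contribute $O(k\nu)$ to the risk. It remains to bound $\sum_{j\in S\setminus\hat Q}\beta_j^2$.

Let $\hat z=z+X\Delta$ be the residual vector. Then $X_S^T\hat z=\Delta_S+\boldsymbol\xi+\varrho$, where
$$\varrho=(X_S^TX_S-I)\Delta_S+X_S^TX_F\Delta_F+(\|z\|/\sqrt n-1)\boldsymbol\xi.$$
The bounds above imply
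$$\|\varrho\|^2\le C\bar k^2\nu^2/n\le C\big(ks+\nu^2(\log\nu)^2/n\big)\le Ckb/\nu.$$

Take $j\in S\setminus\hat Q$. Since $|\hat Q|<2k$, the set $\hat Q\cup\{j\}$ is feasible in (3). Adding $j$ lowers the residual sum of squares by at least $(X_j^T\hat z)^2/\|X_j\|^2$. By optimality of $\hat Q$, this decrease is at most $\lambda^2\|\hat z\|^2/N$. Comparing $\hat Q$ with $S$ gives $\|\hat z\|^2\le\|z\|^2e^{k\lambda^2/N}$. Therefore
$$|\beta_j+\xi_j+\varrho_j|=|X_j^T\hat z|\le\lambda\big(1+C\sqrt{\bar k/n}\big)e^{k\lambda^2/(2N)}\le\nu(1+s/2)+2,$$
where we used $\nu^2\bar k/n\to0$ and $\nu s^2\to0$.

At most $Ck/\nu$ indices satisfy $|\varrho_j|>\sqrt b$. For those outside $\hat Q$, we have $\beta_j^2\le C(\nu^2+\xi_j^2+\varrho_j^2)$, so together they contribute $O(k\nu)$. Every other index in $S\setminus\hat Q$ satisfies $|\beta_j+\xi_j|\le x_1$, where $x_1=\nu(1+s/2)+2+\sqrt b$. Hence
$$\mathbb E\|\Delta\|^2\le k\sup_{t\ge0}t^2\Phi(x_1-t)+O(k\nu).$$
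Fix $\alpha\in(0,1)$. We bound $t^2\Phi(x_1-t)$ in three ranges.

- For $t\le x_1-(1-\alpha)b$, it is at most $(x_1-(1-\alpha)b)^2$.
- For $x_1-(1-\alpha)b\le t\le x_1$, it is at most $x_1^2\big(1-\nu^{-(1-\alpha)^2+o(1)}\big)$.
- For $t\ge x_1$, it is at most $x_1^2/2+O(\nu)$.

For large $n$, the first bound is the largest. Since $x_1^2=\nu^2(1+s)+o(\nu b)$ and $\alpha$ is arbitrary, (20) follows. The zero estimator supplies the other term of the minimum.

### D.2 Lower bound

Let $B=\max\{b,\nu s/4\}$, so that $B=o(\nu)$. Fix $\alpha\in(0,1)$ and put
$$\mu_0=\nu(1+s/2)-(1+2\alpha)B.$$
Use the block prior with amplitude $\min(\mu,\mu_0)$. Since $k\mu_0^2/n\sim s$, uniformly in $j\le k$,
$$\sqrt{h_j}\le\mu_0\Big(1-\frac s2+\frac{js}{4k}+o(s)\Big)=\nu+\frac jk\cdot\frac{\nu s}4-(1+2\alpha+o(1))B.$$

If $\nu s/4\le\alpha b$, then $d_j\ge b$ for all $j$, and Lemma 2 gives $\mathbb EJ\le8k/\nu$.

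Otherwise, $k=ns/\nu^2\ge4\alpha bn/\nu^3\to\infty$. We have $d_j\ge(1+\alpha-j/k)B$. Thus $d_j\ge b$ for $j\le\alpha k$, and $d_j\ge\alpha b$ for every $j$. The two bounds of Lemma 2 give
$$\mathbb EJ\le\frac{8k}\nu+k\,2^ke^{-\alpha^3kb^2/2}=\frac{8k}\nu+k\big(2\nu^{-\alpha^3}\big)^k\le\frac{9k}\nu.$$

In both cases, (7) yields $R\ge k\min(\mu^2,\mu_0^2)(1-9/\nu)$. Finally,
$$\mu_0^2=\nu^2\Big(1+s-(2+4\alpha+o(1))\frac B\nu\Big),\qquad s-\frac{2B}\nu=\min\Big\{s-\frac{2b}\nu,\ \frac s2\Big\}.$$
Since $B/\nu\asymp s+\zeta$, $1/\nu=o(\zeta)$ and $\alpha$ is arbitrary, the lower bound follows. ∎
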